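\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ord}{ord}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Interval Rings and Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Interval rings, introduced by Heinzer, Loper, Olberding and Toeniskoetter, are intersections of valuation overrings of a two-dimensional regular local ring $D$ taken along a real interval. We give a short proof of their structure theory. In the intersection $B$ of the monomial valuation rings of the interval, an element of $D$ generates the same ideal as its monomials. This shows that $B$ is a B\'ezout domain, and it determines the valuation overrings of the interval ring, which has the form $D+M$ for an ideal $M$ of $B$.
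\end{abstract}

\maketitle

\section{Introduction}

Between a two-dimensional regular local ring $D$ and its quotient field $K$ lie many integrally closed rings to which none of the Noetherian, Krull or Pr\"ufer theories applies. By a theorem of Krull, each of them is an intersection of valuation rings. One can therefore look for examples by choosing a family of valuation rings and studying its intersection. In their program to classify these overrings, Heinzer, Loper, Olberding and Toeniskoetter \cite{IR} single out families that run along a real interval.

Let $\m=(x,y)$ be the maximal ideal of $D$. For a real number $r>0$, let $v_r$ be the monomial valuation with $v_r(x)=1$ and $v_r(y)=r$, let $V_r$ be its ring, and let $M_r$ be the maximal ideal of $V_r$. Write $X_r$ for the set of valuation rings $W$ of $K$ with $D\subseteq W\subseteq V_r$. Given $I=[a,b]$ with $0<a<b<\infty$, put
\[
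X=\bigcup_{r\in I}X_r,\qquad T=\bigcap_{W\in X}W,\qquad
B=\bigcap_{r\in I}V_r,\qquad M=\bigcap_{r\in I}M_r .
\]
The ring $T$ is the \textit{interval ring} of $I$. The main results of \cite{IR} are collected in the following theorem, whose remaining terms are explained in later sections.

\begin{theorem}\label{main}
The interval ring $T$ has the following properties.
\begin{enumerate}
\item Its complete integral closure is $B$, and $B$ is a B\'ezout domain, hence a Pr\"ufer domain.
\item Its valuation overrings are $K$ and the members of $X$. Infinitely many two-dimensional ones lie in $V_r$ for each rational $r\in I$.
\item $T=D+M$, and $T$ is a one-dimensional local ring with maximal ideal $M$.
\item The map $\pi:X\to I$ that sends $X_r$ to $r$ is a quotient map for each of the Zariski, inverse and patch topologies on $X$. The space $X$ is Zariski connected.
\item $T$ is vacant. The external valuation rings are patch dense in $X$ and form the smallest defining family of $T$.
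\item $T$ satisfies the ascending chain condition on principal ideals, and so is atomic. It is not completely integrally closed, and it is not a Noetherian, Krull, Pr\"ufer, finite conductor or Mori domain.
\end{enumerate}
\end{theorem}

Only the B\'ezout property, the formula $T=D+M$ and the case of the inverse topology add to what is stated in \cite{IR}. Our purpose is to simplify the proof.

In \cite{IR}, the valuation overrings of $T$ are found first, by excluding the other candidates case by case. Four kinds of almost integral elements are then constructed, and they are used to realize each type of valuation overring separately as a localization of $B$. We begin instead with the ideals of $B$. An element of $D$ generates the same ideal of $B$ as its monomials do (Lemma~\ref{key}). Reading this equality in both directions proves (1), with no knowledge of the valuation overrings. Extending it to a valuation overring proves (2). For (3), we observe that the residue of an element of $T$ in $V_r$ is a locally constant function of $r$. Of the four kinds of auxiliary elements we need just one, and only for (5). The characterization of the functions $r\mapsto v_r(f)$ in \cite[Section~3]{IR} is not needed.

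Several of the ideas have earlier sources. Our B\'ezout argument adapts the classical one for Kronecker function rings and for the Jaffard--Ohm construction \cite[Sections~18 and~32]{Gilmer}, with monomials in the role of coefficients. Its closest precursor in \cite{IR} is the argument at the end of Section~7, attributed there to a referee, which divides a partial sum of the terms of an element by that element. The one-sided limits in Lemma~\ref{limits}, the element $1/\Phi(t)$ in Lemma~\ref{isolate}, the plan of Sections~\ref{SecTop} and~\ref{SecVacant}, and the use of a discrete valuation and of $(T:M)$ in Section~\ref{SecClasses} all come from \cite{IR}. We reprove what we use.

There are also general theorems nearby. The link between connected sets of valuation rings and local intersections is established in \cite{Conn}, and \cite{Conn2} shows that every one-dimensional integrally closed local overring of $D$ is vacant. Both articles work through projective models, and we use neither. Olberding \cite{Olb} proves that a quasicompact set of rank one valuation rings whose maximal ideals have nonzero intersection defines a one-dimensional B\'ezout domain. That theorem does not cover $B$, which has two-dimensional valuation overrings by Lemma~\ref{limits}.

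\section{Monomial valuation rings}\label{SecMonomial}

Apart from textbook valuation theory, we rely on two published results. The first is that every valuation overring of $D$ has dimension at most two \cite[Theorem~1]{Abh}. The second is the construction of $v_r$. Call $u_1\tau_1+\cdots+u_n\tau_n$, with $n\ge1$, a \textit{reduced sum} if the $u_i$ are units of $D$ and the $\tau_i$ are monomials in $x,y$, none of which divides another. By \cite[Lemmas~7 and~8]{Granja}, the nonzero elements of $D$ are the reduced sums, and for each $r>0$ there is a valuation $v_r$ of $K$ such that $v_r(x)=1$, $v_r(y)=r$ and
\begin{equation}\label{min}
v_r(u_1\tau_1+\cdots+u_n\tau_n)=\min_i v_r(\tau_i)
\end{equation}
for every reduced sum. In particular, for $0\ne f\in K$ the function $r\mapsto v_r(f)$ is continuous and piecewise linear, with finitely many pieces.

Let $k=D/\m$. Whenever $r=p/q$ is rational and in lowest terms, we write
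\[
t=y^q/x^p,\qquad\text{so that}\qquad v_s(t)=q(s-r)\ \text{ for all } s>0 .
\]
The residue field of $V_r$ is $k$ if $r$ is irrational, and is the rational function field $k(\bar t\,)$ if $r$ is rational. To see this, write a unit of $V_r$ as a quotient of reduced sums, and divide numerator and denominator by a monomial of the same value. The terms that survive modulo $M_r$ involve only Laurent monomials of value $0$. These are the powers of $t$ if $r$ is rational, and only $1$ otherwise. Also, a nonempty sum of distinct powers of $t$ with unit coefficients is a reduced sum divided by a monomial, so it has value $0$ by \eqref{min}. Thus $\bar t$ is transcendental over $k$.

On the set of valuation overrings of $D$, the sets $\{W: f\in W\}$, for $f\in K$, generate the \textit{Zariski topology}. Their complements generate the \textit{inverse topology}, and the two kinds of sets together generate the \textit{patch topology}. The patch topology is compact, because it identifies the valuation overrings with a closed subset of $\{0,1\}^K$.

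\section{The valuation rings inside $V_r$}\label{SecInside}

The members of $X_r$ are the preimages of the valuation rings of $V_r/M_r$ that contain $k$. Each $W\in X_r$ therefore satisfies $M_r\subseteq \m_W\subseteq W\subseteq V_r$, where $\m_W$ is its maximal ideal. If $r$ is irrational, then $X_r=\{V_r\}$. If $r$ is rational, then $X_r$ consists of $V_r$ and infinitely many two-dimensional rings, one for each closed point of the projective line over $k$. An element of $V_r$ lies in the ring of a point exactly when its residue has no pole there. A rational function without poles is constant, so for every $r$ the intersection of the rings in $X_r$ is $D+M_r$. (For rational $r$ this is the Krull-constructed ring of \cite{IR}.) Consequently
\begin{equation}\label{sandwich}
T=\bigcap_{r\in I}(D+M_r)\qquad\text{and}\qquad xB\subseteq M\subseteq T\subseteq B .
\end{equation}

For rational $r$, let $W_r^+$ and $W_r^-$ be the rings of the points $\bar t=0$ and $\bar t=\infty$. For irrational $r$, put $W_r^+=W_r^-=V_r$. A two-dimensional member of $X$ is \textit{internal} if it is $W_r^+$ with $r<b$ or $W_r^-$ with $r>a$, and it is \textit{external} otherwise.

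\begin{lemma}\label{limits}
In the patch topology, $V_s\to W_r^+$ as $s\downarrow r$, and $V_s\to W_r^-$ as $s\uparrow r$. If $r$ is rational, then $V_r$ is in the patch closure of every infinite subset of $X_r$.
\end{lemma}

\begin{proof}
For each nonzero $f$, the sign of $v_s(f)$ is constant on some interval $(r,r+\delta)$. Hence the elements that lie in $V_s$ for all $s$ slightly larger than $r$ form a valuation ring $W\supseteq D$, and $V_s\to W$. By continuity, $W\in X_r$. This settles the irrational case. In the rational case $1/t\notin W$, which forces $W=W_r^+$. The other limit is found in the same way. The last assertion holds because a rational function has only finitely many poles.
\end{proof}

\section{The complete integral closure is a B\'ezout domain}\label{SecBezout}

The following observation drives the proof.

\begin{lemma}\label{key}
If $f=u_1\tau_1+\cdots+u_n\tau_n$ is a reduced sum, then $fB=(\tau_1,\dots,\tau_n)B$.
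\end{lemma}

\begin{proof}
Clearly $f\in(\tau_1,\dots,\tau_n)B$. By \eqref{min}, $v_r(\tau_i/f)\ge0$ for all $r$, so $\tau_i\in fB$.
\end{proof}

Consider a nonzero finitely generated ideal of $B$. To show that it is principal, we may clear denominators and assume that its generators lie in $D$. By the lemma, it is then generated by finitely many monomials. Discard monomials until none divides another. The sum of those that remain is a reduced sum, and by the lemma again it generates the ideal. Thus $B$ is a B\'ezout domain.

The \textit{complete integral closure} $T^*$ consists of the $f\in K$ for which some nonzero $d\in T$ satisfies $df^n\in T$ for all $n\geq1$. Since $xB\subseteq T$, we have $B\subseteq T^*$. On the other hand, $T^*$ lies in every rank one valuation overring of $T$, because for a real valuation $w$ the inequalities $w(d)+nw(f)\ge0$ imply $w(f)\ge0$. Hence $T^*=B$, which proves (1).

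\section{Interval rings have no unexpected valuation overrings}\label{SecOverrings}

Let $W\ne K$ be a valuation overring of $T$. Having finite dimension, $W$ lies in a rank one valuation ring $V$, say with real valuation $w$. We have just seen that $B\subseteq V$. Extending the equality of Lemma~\ref{key} to $V$ gives
\[
w(u_1\tau_1+\cdots+u_n\tau_n)=\min_i w(\tau_i)
\]
for every reduced sum. The ring $B$ contains $y^q/x^p$ when $p/q\le a$, and it contains $x^p/y^q$ when $p/q\ge b$. Therefore
\[
a\,w(x)\le w(y)\le b\,w(x).
\]
If $w(x)$ were $0$, these two formulas would make $w$ trivial. So we may normalize $w(x)=1$, and then $w=v_r$ with $r=w(y)\in I$. Thus $W\in X_r$. Together with the description of $X_r$ in Section~\ref{SecInside}, this proves (2).

\section{Interval rings have one nonzero prime ideal}\label{SecLocal}

Let $f\in T$. For $c\in D$, the set
\[
I_c=\{r\in I: f-c\in M_r\}
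\]
is open in $I$ by continuity, and these sets cover $I$ by \eqref{sandwich}. If $I_c$ meets $I_d$, then $c-d\in\m\subseteq M$, so $I_c=I_d$. Since $I$ is connected, $I_c=I$ for some $c$; that is, $f\in c+M$. Hence $T=D+M$.

If $f\notin M$, then $c$ is a unit of $D$, so $f$ is a unit of every $W\in X$ and hence of $T$. Thus $T$ is local with maximal ideal $M$. A nonzero prime ideal of $T$ is the center of a valuation overring $W\neq K$. By (2) we have $M\subseteq\m_W$, so this prime ideal is $M$. This proves (3).

\section{The valuation overrings lie over the interval}\label{SecTop}

A valuation ring has at most one rank one overring, so $\pi$ is well defined. By (2), the set $X=\{W\supseteq T:1/x\notin W\}$ is patch closed. It is therefore quasicompact in all three topologies.

Fix a rational number $r=p/q>0$. If $W\in X_s$, then $M_s\subseteq\m_W\subseteq W\subseteq V_s$, and $v_s(t^n/x)=nq(s-r)-1$. Hence
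\[
\{W\in X:\pi(W)>r\}=\bigcup_{n\ge1}\{W\in X: t^n/x\in W\}
=\bigcup_{n\ge1}\{W\in X: x/t^n\notin W\}.
\]
This set is open in all three topologies. Replacing $t$ by $1/t$ gives the same conclusion for $\{W\in X:\pi(W)<r\}$. Thus $\pi$ is a continuous surjection from a quasicompact space to a Hausdorff space, and so it is a quotient map. In other words, collapsing each $X_r$ to a point turns $X$ into the real interval $I$.

Each fiber $X_r$ is Zariski connected, because all of its nonempty open subsets contain $V_r$. As $I$ is connected and $\pi$ is a quotient map, $X$ is Zariski connected. This proves (4).

\section{The external rings make interval rings vacant}\label{SecVacant}

A \textit{defining family} of an integrally closed domain is a set of valuation overrings whose intersection is the domain. The domain is \textit{vacant} if, for every defining family, each valuation overring contains a member of the patch closure of that family. This is the topological form \cite[Corollary~4.10]{FFL} of a notion due to Fabbri \cite{Fabbri}.

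\begin{lemma}\label{isolate}
If $W$ is external, then some $f\in K$ lies in every member of $X$ except $W$.
\end{lemma}

\begin{proof}
Say $W\in X_r$. It suffices to find $f\in V_r$ whose residue has the point of $W$ as its only pole, and such that $f\in D+M_s$ for all $s\in I\setminus\{r\}$. If $W=W_r^-$, then $r=a$, and $f=t$ works. If $W=W_r^+$, then $r=b$, and $f=1/t$ works.

Otherwise the point of $W$ is given by a monic irreducible polynomial $\phi$ over $k$ with $\phi(0)\ne0$. Lift $\phi$ to a monic polynomial $\Phi$ over $D$, and let $f=1/\Phi(t)$. Its residue $1/\phi(\bar t\,)$ in $V_r/M_r$ has the required pole and no other. For $s>r$ we have $t\in M_s$, so $f\in\Phi(0)^{-1}+M_s$. For $s<r$ we have $v_s(\Phi(t))=(\deg\Phi)\,v_s(t)<0$, so $f\in M_s$.
\end{proof}

Let $E$ be the set of external rings. Every defining family of $T$ contains $E$. Indeed, if it omitted $W\in E$, then by (2) the element $f$ of the lemma would lie in its intersection $T$, although $f\notin W$.

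By Lemma~\ref{limits}, the patch closure of $E$ contains $V_r$ for each rational $r\in I$. By the same lemma, it then contains the internal rings and the $V_r$ with $r\in I$ irrational. So $E$ is patch dense in $X$. Since the sets $\{W:f\in W\}$ are patch closed, $E$ is itself a defining family. Every defining family thus has all of $X$ in its patch closure, and $T$ is vacant. This proves (5).

\section{Comparison with familiar classes of rings}\label{SecClasses}

Fix a rational number $r=p/q\in I$. The valuation $qv_r$ takes positive integer values on the nonzero nonunits of $T$. Hence $T$ satisfies the ascending chain condition on principal ideals, and so every nonzero nonunit is a product of irreducible elements.

The element $f=1/(1+t)=x^p/(x^p+y^q)$ lies in $B$ by Lemma~\ref{key}. Its residue in $V_r/M_r$ is not constant, so $f\notin T$. Thus $T$ is not completely integrally closed. Since $T$ is integrally closed, local and one-dimensional, it follows that $T$ is not Noetherian, Krull or Pr\"ufer. From $fM\subseteq M$ we get $T\cap f^{-1}T=M$. This ideal is not finitely generated, for otherwise $f$ would be integral over $T$. So $T$ is not a finite conductor domain.

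If $g\in K$ and $gM\subseteq T$, then $gM\neq T$, because $M$ is not principal. Hence $gM\subseteq M$, and $g\in T^*=B$. Therefore $B=(T:M)$ is a divisorial fractional ideal of $T$. The B\'ezout domain $B$ is not a principal ideal domain, since its overring $V_s$ is not discrete for irrational $s\in I$. So there is a strictly ascending chain of nonzero principal ideals $g_iB$ of $B$. The $xg_iB$ form a strictly ascending chain of divisorial ideals of $T$, and $T$ is not a Mori domain. This completes the proof of Theorem~\ref{main}.

\section{Intervals with missing endpoints}

The same arguments recover the variants in \cite[Section~14]{IR}. Let $I\subseteq(0,\infty)$ now be any interval, with endpoints $0\le a<b\le\infty$, and define $X$, $T$, $B$ and $M$ as before. Put $V_0=D_{(x)}$ and $V_\infty=D_{(y)}$. Since $D/(x)$ and $D/(y)$ are discrete valuation rings, each of $V_0$ and $V_\infty$ properly contains exactly one valuation overring of $D$. We denote these by $W_0^+$ and $W_\infty^-$, and we count $0$ and $\infty$ as rational.

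\begin{proposition}
The ring $T=D+M$ is local and vacant, and its complete integral closure is the B\'ezout domain $B$, which depends only on $a$ and $b$. Its valuation overrings are $K$, the members of $X$, and $W_a^+$, $V_a$, $W_b^-$, $V_b$. Its prime ideals are $0$, $M$, and one further prime $P_e$ for each rational endpoint $e\notin I$. The localization of $T$ at $P_e$ is $V_e$.
\end{proposition}

\begin{proof}
Section~\ref{SecBezout} and the proof that $T=D+M$ is local apply unchanged. By continuity, $B$ depends only on $a$ and $b$. The limits in Lemma~\ref{limits} persist at $0$ and $\infty$, since $v_s(f)\to\ord_x(f)$ as $s\to0$ and $v_s(f)/s\to\ord_y(f)$ as $s\to\infty$. Hence $W_a^+$ and $W_b^-$ dominate $T$.

The argument of Section~\ref{SecOverrings} places each valuation overring other than $K$ inside some $V_r$ with $a\le r\le b$; the cases $w(y)=0$ and $w(x)=0$ give $V_0$ and $V_\infty$. It remains to examine a rational endpoint outside $I$. Exchanging $x$ and $y$ if necessary, we may take it to be $a=p/q$, where $0=0/1$. Then $t=y^q/x^p\in M$. If $a>0$, the local ring $T$ contains $t$ and all the elements $1/\Phi(t)$ from the proof of Lemma~\ref{isolate}. So for $a>0$, as for $a=0$, the only valuation overrings of $T$ inside $V_a$ are $V_a$ and $W_a^+$.

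Let $P_a$ be the center of $V_a$ on $T$. Since $t\in M\setminus P_a$ and $tB\subseteq T$, the ring $T_{P_a}$ is a local overring of the B\'ezout domain $B$, and hence a valuation ring. It is dominated by $V_a$, so it equals $V_a$. Taking the centers of all valuation overrings now gives the list of primes.

Finally, the element of Lemma~\ref{isolate} lies in $B$, and hence in $W_a^+$ and $W_b^-$. As in Section~\ref{SecVacant}, every defining family therefore contains the external rings, and its patch closure contains $X$, $W_a^+$ and $W_b^-$. Each remaining valuation overring contains one of these, so $T$ is vacant.
\end{proof}

In \cite{IR}, the endpoints $0$ and $\infty$ may also be included, by intersecting with $W_0^+$ and $W_\infty^-$. The proposition shows that this does not change $T$, and neither does adding an irrational endpoint.

\end{document}
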